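\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}_+}
\newcommand{\X}{{\mathbb X}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\sign}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,{\mathrm d}}

\begin{document}

\title{The heavy-tailed Lamperti problem\\ on the logarithmic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgiou, Menshikov, Petritis \& Wade
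that classifies recurrence and transience for Markov chains on $\RP$ with
asymptotically zero drift and increments of tail exponent $\alpha \in (1,2)$.
The Lyapunov functions are $\log x$ and $1/\log x$. After normalization their
drifts have the same asymptotics, which follow from one application of dominated
convergence and one chord inequality. The jumps are not truncated, and no gamma
or beta functions appear. The same two functions also give the classification on
$\R$, including the distinction between directional and oscillatory transience.
\end{abstract}

\section{Introduction}

For a Markov chain $\xi_n$ on $\RP$ whose increments have finite variance,
Lamperti~\cite{lamp1,lamp3} found that the transition from recurrence to
transience takes place when the drift $\mu(x)$ at $x$ is of order $1/x$;
the books~\cite{dkw,mpow} describe the resulting theory.
Georgiou, Menshikov, Petritis \& Wade~\cite{gmpw} solved the corresponding problem
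when the upward jumps have tail about $c y^{-\alpha}$, $\alpha \in (1,2)$, and the
downward jumps are lighter. Their main theorem (Theorem~2.1 there, and
Theorem~\ref{thm:half} below) places the transition at
$\mu(x) \sim c\pi |\cosec (\pi\alpha)| x^{1-\alpha}$.

The proof in~\cite{gmpw} uses the Lyapunov functions $x^\nu$. It cuts the jumps at
levels $x^\eps$ and $x^{1-\eps}$, estimates each range separately, identifies the
leading coefficient as a ratio of gamma functions, and then takes $\nu$ close
to $0$, on one side or the other.

In this paper we work with $\log \xi_n$ instead. For a step $\theta$ from $x$, let
$Z = \log (1+\theta/x)$. We use two exact identities:
\[
Z = \frac{\theta}{x} - (e^Z - 1 - Z), \qquad
(\log x)^2 \left( \frac{1}{\log x} - \frac{1}{\log (x+\theta)} \right)
= Z - \frac{Z^2}{\log (x+\theta)} .
\]
The term $e^Z-1-Z$ is non-negative, and the critical constant is the limit of
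$x^\alpha$ times its mean. The same term dominates $Z^2/2$ when $Z \geq 0$, while
negative $Z$ are negligible. Thus the last term in the second identity is of lower
order, and a single calculation gives both recurrence and transience. The underlying
reason is that, in the regime $\mu(x) \sim b x^{1-\alpha}$, the process $\log \xi_n$
has finite-variance increments and is \emph{far from critical} in Lamperti's sense:
except at the threshold, the mean of its increment is comparable to the second moment.

The argument extends to $\R$, where one statement (Theorem~\ref{thm:line}) covers
the three recurrence classifications of~\cite[\S\S 2.3--2.5]{gmpw}. We do not
revisit the separate results of~\cite{gmpw} on the critical exponents for moments of
passage times, or the planar example.

The ingredients have a history. Logarithms and their powers are classical Lyapunov
functions in the finite-variance problem~\cite{lamp1,mai,mpow}. For stable-like
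chains on $\R$, Sandri\'c~\cite{sandricB,sandricT} used $\log (1+|x|)$ to prove
recurrence and negative powers to prove transience, and Ma, Yang \& Zhou~\cite{myz}
used logarithmic test functions for branching processes with stable jumps.
The logarithmic change of scale is that of Lamperti's representation of self-similar
processes~\cite{lamp72}; it is applied to Markov chains by Bertoin \&
Kortchemski~\cite{bk}, and to stable equations with a self-similar drift
in~\cite{bdmz}. The use of one-sided functions to determine the type of transience
comes from~\cite{gmpw}. What we add is the short joint evaluation of the drifts of
$\log x$ and $1/\log x$, under the tail hypotheses of~\cite{gmpw} alone.

Section~\ref{sec:results} states the results, Section~\ref{sec:criteria} proves
the semimartingale criteria, Section~\ref{sec:lyapunov} computes the drifts, and
Section~\ref{sec:proofs} draws the conclusions. The whole proof of
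Theorem~\ref{thm:half} consists of Lemmas~\ref{lem:criteria}, \ref{lem:scaling}
and~\ref{lem:half} and Section~\ref{sec:proof-half}. Sections~\ref{sec:lyap-line}
and~\ref{sec:proof-line} are needed only for the extension to~$\R$.

\section{Main results}
\label{sec:results}

\subsection{Notation}

Throughout, $\Xi = (\xi_n, n \geq 0)$ is a time-homogeneous Markov chain on an
unbounded Borel set $\X \subseteq \R$, with any initial law. We use $\Pr_x$ and
$\Exp_x$ for the chain started at $x$, and put
\[
\theta := \xi_1 - \xi_0, \qquad \mu (x) := \Exp_x [\theta], \qquad
\tau_a := \min \{ n \geq 0 : |\xi_n| \leq a \} .
\]
Also $y_\pm := \max(\pm y, 0)$, and $C$ stands for finite constants that may differ
between occurrences.

As in~\cite{gmpw}, \emph{transience} means that $|\xi_n| \to \infty$ a.s., and
\emph{recurrence} means that $\liminf_{n} |\xi_n| \leq r_0$ a.s.\ for a constant $r_0$.
A recurrent chain is \emph{positive recurrent} if $\Exp_x [\tau_a] < \infty$ for all
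large $a$ and all $x$, and \emph{null recurrent} if $\Exp_x [\tau_a] = \infty$ for
all large $a$ and all $|x|>a$. The non-confinement condition is
\begin{description}
\item[(N)] $\limsup_{n \to \infty} |\xi_n| = \infty$, a.s.
\end{description}

\subsection{Walks on the half line}

The hypothesis on the increments is the following.
\begin{description}
\item[(T)] For some $\alpha \in (1,2)$, $\beta > \alpha$, $c \geq 0$ and $x_0 \in \RP$,
\[
\lim_{y \to \infty} \sup_{x \geq x_0} \big| y^\alpha \Pr_x [ \theta_+ > y ] - c \big| = 0
\quad \text{and} \quad \sup_{x \geq x_0} \Exp_x [ \theta_-^\beta ] < \infty .
\]
\end{description}
Write $K := c \pi | \cosec (\pi \alpha) |$.

\begin{theorem}[{\cite[Theorem~2.1]{gmpw}}]
\label{thm:half}
Let $\X \subseteq \RP$.
\begin{enumerate}[(i)]
\item Under \textup{(N)} and \textup{(T)}, the chain is recurrent if
$\limsup_{x \to \infty} x^{\alpha-1} \mu(x) < K$, and transient if
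$\liminf_{x \to \infty} x^{\alpha-1} \mu(x) > K$.
\item If $\limsup_{x \to \infty} \Exp_x [ |\theta|^\alpha ] < \infty$ and
$\limsup_{x \to \infty} x^\gamma \mu (x) < 0$, where $\alpha \in (1,2)$ and
$\gamma < \alpha -1$, then the chain is positive recurrent.
\end{enumerate}
\end{theorem}

The statement in~\cite{gmpw} has $c>0$. Allowing $c=0$ costs nothing, and will be
useful on~$\R$.

\subsection{Walks on the whole line}

Let $\eta := \theta \sign (\xi_0)$ be the increment measured away from the origin.
\begin{description}
\item[(T$'$)] For some $\alpha \in (1,2)$, $x_0 > 0$, and $c_+, c_- \geq 0$ not both zero,
\[
\eps_\pm (y) := \sup_{|x| \geq x_0} \big| y^\alpha \Pr_x [ \eta_\pm > y ] - c_\pm \big|
\to 0, \text{ as } y \to \infty .
\]
\item[(R)] For some $\delta > 0$, $\eps_- (y) = O(y^{-\delta})$ as $y \to \infty$.
\item[(D)] For some $\gamma \geq 0$ and $b \in \R$,
$|x|^\gamma \Exp_x [\eta] \to b$ as $|x| \to \infty$.
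\end{description}
Transience is called \emph{directional} if a.s.\ $\xi_n$ tends to $+\infty$ or to
$-\infty$, and \emph{oscillatory} if a.s.\ it does neither. Set
\[
\lambda := c_+ \pi \cosec (\pi\alpha) + c_- \pi \cot (\pi\alpha), \qquad
\Lambda := b \1{\gamma = \alpha -1} + \lambda .
\]

\begin{theorem}
\label{thm:line}
Let $\X \subseteq \R$, and assume \textup{(N)}, \textup{(T$'$)} and \textup{(D)}.
\begin{enumerate}[(i)]
\item If $\gamma < \alpha-1$, then $\Xi$ is positive recurrent for $b<0$ and
directional transient for $b>0$.
\item If $\gamma \geq \alpha -1$ and $\Lambda < 0$, then $\Xi$ is null recurrent.
\item If $\gamma \geq \alpha -1$, $\Lambda > 0$, and \textup{(R)} holds, then $\Xi$ is
transient. The transience is directional if $c_- = 0$ and oscillatory if $c_- > 0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) The outward, inward and balanced models of~\cite{gmpw} have $(c_+,c_-)$ equal to
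$(c,0)$, $(0,c)$ and $(c,c)$, giving $\lambda = c\pi \cosec (\pi\alpha)$,
$c \pi \cot (\pi\alpha)$ and $c \pi \cot (\pi\alpha/2)$ respectively. Here $\alpha$ is
always the exponent of the heavier tail. In the outward model (R) follows from
Markov's inequality; in the other two it is assumed in~\cite{gmpw} for the same conclusions.

(ii) For $c_+ = b = 0$, the change of sign of $\Lambda$ at $\alpha = 3/2$ is the
transition discovered by Rogozin \& Foss~\cite{rf}.
\end{remarks}

\section{Semimartingale criteria}
\label{sec:criteria}

For measurable $f : \X \to \RP$, let $Df (x) := \Exp_x [ f(\xi_1) ] - f(x)$.
The next lemma collects standard criteria of Foster's type
(cf.~\cite{foster,mpow}), with their proofs.

\begin{lemma}
\label{lem:criteria}
Let $A \subseteq \X$ be measurable, and suppose that $Df \leq 0$ outside $A$.
\begin{enumerate}[(i)]
\item A.s., either $\xi_n \in A$ infinitely often, or $f(\xi_n)$ has a finite limit.
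\item If $\inf_A f > 0$, then, a.s., $\liminf_n f(\xi_n) = 0$ implies $f(\xi_n) \to 0$.
\item If $Df \leq -1$ outside $A$, then the hitting time $\tau$ of $A$ has
$\Exp_x [\tau] \leq f(x)$ for all $x$, and $\xi_n \in A$ infinitely often, a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\sigma$ be the first visit to $A$ at or after time $m$. The process
$f(\xi_{n \wedge \sigma}) \1{ f(\xi_m) \leq k}$, $n \geq m$, is a non-negative
supermartingale. So $f(\xi_n)$ converges a.s.\ on
$\{ \sigma = \infty, f(\xi_m) \leq k \}$. Take the union over integers $m$ and $k$.

(ii) Take $0 < \eps \leq \inf_A f$. Then $D (f \wedge \eps) \leq 0$ everywhere: on $A$
because $f \wedge \eps$ is maximal there, and outside $A$ by Jensen's inequality.
Hence $f(\xi_n) \wedge \eps$ converges a.s.

(iii) Let $n \to \infty$ in
$0 \leq \Exp_x [ f(\xi_{n \wedge \tau}) ] \leq f(x) - \Exp_x [ n \wedge \tau ]$.
By the Markov property, $A$ is then a.s.\ visited after any fixed time.
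\end{proof}

\section{Lyapunov function calculations}
\label{sec:lyapunov}

\subsection{Preliminaries}

Our Lyapunov functions are $\ell (x) := \log ( |x| \vee e )$ and $1/\ell$.
Given $\xi_0 = x$, write $L := \ell(x)$ and $Z := \ell (\xi_1) - L$.
Then $L + Z \geq 1$, and
\begin{equation}
\label{eq:identities}
D \ell (x) = \Exp_x [Z], \qquad
- L^2 D (1/\ell) (x) = \Exp_x \left[ Z - \frac{Z^2}{L+Z} \right] .
\end{equation}
The heavy tails enter through the following limit.

\begin{lemma}
\label{lem:scaling}
Let $\alpha \in (1,2)$, and let $W \geq 0$ satisfy
$\sup_{x \geq x_0} | y^\alpha \Pr_x [ W > y] - c | \to 0$ as $y \to \infty$.
If $g(u) = \int_0^u g'(v) \ud v$ with $|g'(v)| \leq C (v \wedge 1)$, then
\[
\lim_{x \to \infty} x^\alpha \Exp_x [ g(W/x) ] = c \int_0^\infty g'(u) u^{-\alpha} \ud u .
\]
\end{lemma}
\begin{proof}
The quantity $y^\alpha \Pr_x [W>y]$ is bounded over $x \geq x_0$ and $y>0$, and
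$g'(u) u^{-\alpha}$ is integrable. By Fubini's theorem, for $y >0$,
\begin{equation}
\label{eq:fubini}
y^\alpha \Exp_x [ g(W/y) ] =
\int_0^\infty g'(u) u^{-\alpha} \cdot (uy)^\alpha \Pr_x [ W > uy ] \ud u .
\end{equation}
Put $y=x$ and use dominated convergence.
\end{proof}

\subsection{Lyapunov functions on the half line}

\begin{lemma}
\label{lem:half}
Suppose that $\X \subseteq [e,\infty)$ and that \textup{(T)} holds. As $x \to \infty$,
each of $x^\alpha D\ell (x)$ and $- x^\alpha L^2 D(1/\ell)(x)$ is equal to
$x^{\alpha-1} \mu(x) - K + o(1)$.
\end{lemma}
\begin{proof}
We may take $\beta \leq 2$. Here $Z = \log (1 + \theta/x)$. Set
$R := \theta/x - Z = e^Z - 1 - Z$, so that
\begin{equation}
\label{eq:R}
Z^2 \leq 2R \ \text{ if } \theta \geq 0, \qquad
0 \leq 2R \leq Z^2 \ \text{ if } \theta \leq 0 .
\end{equation}
For the upward jumps, Lemma~\ref{lem:scaling} with $W = \theta_+$ and
$g(u) = u - \log (1+u)$ gives
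\begin{equation}
\label{eq:up}
x^\alpha \Exp_x [ R \1{\theta > 0} ] \to c \int_0^\infty \frac{u^{1-\alpha}}{1+u} \ud u = K ,
\end{equation}
by Euler's formula $\int_0^\infty u^{s-1} (1+u)^{-1} \ud u = \pi \cosec (\pi s)$,
$0<s<1$, with $s = 2-\alpha$.

For the downward jumps, the logarithm lies above its chord over $[1,x]$, and so
$Z_- \leq L \theta_- /(x-1)$. Since $\theta_-/(x-1) \leq 1$ and $\alpha < \beta \leq 2$,
\begin{equation}
\label{eq:down}
\Exp_x [ Z_-^2 ] \leq L^2 (x-1)^{-\beta} \Exp_x [ \theta_-^\beta ] = o (x^{-\alpha}) .
\end{equation}
From~\eqref{eq:R}--\eqref{eq:down} and $L+Z \geq 1$ we obtain
\begin{align*}
\Exp_x [Z] & = \frac{\mu(x)}{x} - \Exp_x [R] = \frac{\mu(x)}{x} - (K + o(1)) x^{-\alpha}, \\
0 \leq \Exp_x \left[ \frac{Z^2}{L+Z} \right] & \leq
\frac{2}{L} \Exp_x [ R \1{\theta>0} ] + \Exp_x [ Z_-^2 ] = o(x^{-\alpha}) .
\end{align*}
Substitute these in~\eqref{eq:identities}.
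\end{proof}

\subsection{Lyapunov functions on the whole line}
\label{sec:lyap-line}

The new feature on $\R$ is that a heavy inward jump can land close to the origin.
Note first that, under (T$'$), formula~\eqref{eq:fubini} with $W = |\theta|$ and
$g(u) = u \wedge u^2$ yields
\begin{equation}
\label{eq:quadratic}
\Exp_x \big[ |\theta/y| \wedge |\theta/y|^2 \big] \leq C y^{-\alpha},
\text{ for all } |x| \geq x_0 \text{ and } y>0 .
\end{equation}

\begin{lemma}
\label{lem:line}
Under \textup{(T$'$)}, as $|x| \to \infty$,
\begin{equation}
\label{eq:line-rec}
|x|^\alpha D\ell (x) \leq |x|^{\alpha-1} \Exp_x [\eta] + \lambda + o(1) .
\end{equation}
If \textup{(R)} holds as well, then
\begin{equation}
\label{eq:line-trans}
- |x|^\alpha L^2 D(1/\ell) (x) = |x|^{\alpha-1} \Exp_x [\eta] + \lambda + o(1) .
\end{equation}
\end{lemma}
\begin{proof}
The hypotheses are invariant under $\Xi \mapsto -\Xi$, so let $x \to +\infty$.
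Fix $t \geq 1$ and put $h_t (u) := \log ( |1+u| \vee e^{-t} )$. For $x \geq e^{t+1}$ we
have $Z \vee (-t) = h_t (\theta/x)$. Apply Lemma~\ref{lem:scaling} to $W = \theta_\pm$
and $g_\pm (u) = h_t (\pm u) \mp u$. Here $g_+'(u) = -u/(1+u)$, while $g_-'(u)$ equals
$u/(u-1)$ for $|u-1| > e^{-t}$ and $1$ for $|u-1| < e^{-t}$. The result is
\begin{equation}
\label{eq:ht}
x^\alpha \Exp_x [ h_t (\theta/x) ] = x^{\alpha-1} \mu (x) + \lambda_t + o(1),
\end{equation}
where
\[
\lambda_t = c_+ \pi \cosec (\pi\alpha)
+ c_- \int_{u>0,\, |u-1| > e^{-t}} \frac{u^{1-\alpha}}{u-1} \ud u + O(e^{-t}) .
\]
For $0<s<1$, the principal value of $\int_0^\infty u^{s-1} (1-u)^{-1} \ud u$ is
$\pi \cot (\pi s)$ \cite[3.241]{gr}. Taking $s = 2-\alpha$ shows that
$\lambda_t \to \lambda$ as $t \to \infty$. Since $Z \leq h_t (\theta/x)$,
this proves~\eqref{eq:line-rec}.

Now assume (R), with $\delta \leq 1$. The event $Z<-s$ is empty for $s > \log x$. For
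$1 \leq s \leq \log x$ it requires $\theta_-$ to lie within $x e^{-s}$ of $x$. Hence,
for all large $x$ and all $s \geq 1$,
\[
x^\alpha \Pr_x [ Z < -s ] \leq C ( e^{-s} + x^{-\delta} ) \1{s \leq \log x}
\leq C e^{-\delta s} .
\]
Consequently $x^\alpha \Exp_x [ Z^2 \1{Z<-t} ] \leq \rho_t$, where $\rho_t$ does not
depend on $x$ and $\rho_t \to 0$ as $t \to \infty$. Considering $Z<-t$ and $Z \geq -t$
separately, we see that
\[
\left| Z - \frac{Z^2}{L+Z} - h_t (\theta/x) \right|
\leq 2 Z^2 \1{Z<-t} + \frac{h_t (\theta/x)^2}{L-t} .
\]
As $h_t (u)^2 \leq C_t ( |u| \wedge u^2 )$, the last term has mean $o(x^{-\alpha})$,
by~\eqref{eq:quadratic}. Combine this with~\eqref{eq:identities} and~\eqref{eq:ht},
and let $x \to \infty$ and then $t \to \infty$, to get~\eqref{eq:line-trans}.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{The half line}
\label{sec:proof-half}

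\begin{proof}[Proof of Theorem~\ref{thm:half}]
(i) Replacing $\xi_n$ by $\xi_n + e$ affects neither the hypotheses nor the
conclusions, so assume that $\X \subseteq [e,\infty)$. Let $A = \X \cap [0,a]$ with
$a$ large.

If $\limsup x^{\alpha-1} \mu(x) < K$, then $D\ell \leq 0$ outside $A$, by
Lemma~\ref{lem:half}. By (N), $\ell (\xi_n)$ is a.s.\ unbounded, so
Lemma~\ref{lem:criteria}(i) shows that $\xi_n \leq a$ infinitely often, a.s.

If $\liminf x^{\alpha-1} \mu(x) > K$, then $D(1/\ell) \leq 0$ outside $A$, by
Lemma~\ref{lem:half} again. By (N), $\liminf_n 1/\ell(\xi_n) = 0$ a.s., so
Lemma~\ref{lem:criteria}(ii) shows that $\xi_n \to \infty$, a.s.

(ii) For $p \in (1,2)$, the function $\psi (x) = \sign (x) |x|^{p-1}$ satisfies
$|\psi (x+v) - \psi (x)| \leq 2 |v|^{p-1}$. Integration gives the standard inequality
\begin{equation}
\label{eq:power}
|x+y|^p - |x|^p \leq p \psi (x) y + 2 |y|^p, \qquad x, y \in \R .
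\end{equation}
For $f(x) = x^\alpha$ it follows that
$Df(x) \leq \alpha x^{\alpha-1} \mu (x) + 2 \Exp_x [ |\theta|^\alpha ]$, which tends to
$-\infty$ because $\gamma < \alpha-1$. Apply Lemma~\ref{lem:criteria}(iii) with
$A = \X \cap [0,a]$, for any large $a$.
\end{proof}

\subsection{The whole line}
\label{sec:proof-line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
\emph{Recurrence and transience.} Let $A = \X \cap [-a,a]$ with $a$ large. If
$\gamma < \alpha-1$ and $b<0$, take $f(x) = |x|^p$ with $1+\gamma < p < \alpha$.
By~\eqref{eq:power}, $Df(x) \leq p |x|^{p-1} \Exp_x [\eta] + C \to -\infty$ as
$|x| \to \infty$, and Lemma~\ref{lem:criteria}(iii) gives positive recurrence.
If $\gamma \geq \alpha-1$, the right-hand sides in Lemma~\ref{lem:line} tend to
$\Lambda$. Then Lemma~\ref{lem:criteria} and (N) give, just as on the half line,
recurrence in~(ii) and transience in~(iii).

\emph{Directional transience.} Let $\ell_+ (x) := \log (x \vee e)$ and, for $x>e$,
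$\theta^* := \theta \vee (e-x)$. Then
\[
\ell_+ (x+\theta) = \log (x+\theta^*), \quad \theta^*_+ = \theta_+, \quad
\theta^*_- \leq \theta_-, \quad \Exp_x [\theta^*] \geq \mu (x) .
\]
Lemma~\ref{lem:half} concerns only one step from a large $x$, so it applies to
$\theta^*$. It shows that $D(1/\ell_+) (x) \leq 0$ for all large positive $x$, provided
that (T) holds and $\liminf_{x \to +\infty} x^{\alpha-1} \mu (x) > K$.
In~(iii) with $c_-=0$, this is so with $c = c_+$ and any
$\beta \in (\alpha, \alpha+\delta)$. In~(i) with $b>0$, it is so with the parameters
of (T) taken to be $(\alpha',\beta',0)$, where $1+\gamma < \alpha' < \beta' < \alpha$.
In both cases, Lemma~\ref{lem:criteria}(ii) with $A = \X \cap (-\infty,a]$ shows that,
a.s., $\limsup_n \xi_n = +\infty$ implies $\xi_n \to +\infty$. The same holds
for $-\Xi$, and (N) completes the argument.

\emph{Oscillatory transience.} Consider (iii) with $c_->0$, and let $x \to +\infty$.
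We have
\[
\Exp_x [\theta^*] \leq \mu (x) + \Exp_x [ \theta_- \1{\theta_- > x-e} ] \leq C x^{1-\alpha} .
\]
The variable $\theta^*/x - \log (1+\theta^*/x)$ is non-negative, and is at least
$\log x - 2$ when $\theta_- > x$. Therefore
\[
x^\alpha D\ell_+ (x) \leq C - (\log x - 2) \, x^\alpha \Pr_x [ \theta_- > x ] \to -\infty .
\]
By Lemma~\ref{lem:criteria}(i) with $A = \X \cap (-\infty,a]$, the event
$\xi_n \to +\infty$ has probability zero. By symmetry, so does $\xi_n \to -\infty$.

\emph{Null recurrence.} It remains to show that $\Exp_x [\tau_a] = \infty$ in~(ii).
As in~\cite{aim,gmpw}, the idea is that returning from far away takes a long time.
Let $a \geq x_0$ be large enough that $|\mu (x)| \leq C |x|^{1-\alpha}$ for $|x| > a$.
Fix a smooth $\phi : \R \to [0,1]$ with $\phi (v) = 0$ for $|v| \leq 1/2$ and
$\phi (v) = 1$ for $|v| \geq 1$, and put $\phi_y (x) := \phi (x/y)$ for $y \geq 2a$.
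We have $| \phi (v+u) - \phi (v) - u \phi'(v) | \leq C ( |u| \wedge u^2 )$, and
$\phi'(x/y) = 0$ unless $|x| \geq y/2$. So~\eqref{eq:quadratic} gives
$| D\phi_y (x) | \leq C_1 y^{-\alpha}$ for all $|x|>a$, with $C_1$ independent of $x$
and $y$. Starting from $z$ with $|z| = y \geq 2a$,
\[
\Pr_z [ \tau_a > n ] \geq \Exp_z [ \phi_y (\xi_{n \wedge \tau_a}) ] \geq 1 - C_1 n y^{-\alpha} .
\]
Summing over $0 \leq n \leq y^\alpha/(2C_1)$ gives
$\Exp_z [\tau_a] \geq |z|^\alpha/(4C_1)$. Hence, for $|x|>a$, the Markov property yields
\[
4 C_1 \Exp_x [\tau_a] \geq \Exp_x \big[ |\xi_1|^\alpha \1{ |\xi_1| \geq 2a } \big] = \infty,
\]
since $c_+ + c_- > 0$.
\end{proof}

\end{document}
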